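\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\wsat}{wsat}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Optimal hardness of approximating weak saturation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-hard to distinguish $n$-vertex graphs $F$ with $\wsat(F,K_3)=n-1$ from those with $\wsat(F,K_3)\ge n^{2-\varepsilon}$, for every $\varepsilon\in(0,1)$. We also show that $\wsat(F,H)$ is NP-hard to approximate within a polynomial factor for every bridgeless pattern $H$, and that among trees only the paths are tractable, unless P $=$ NP. The main tool is a monotone circuit that simulates a backtracking search.
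\end{abstract}

\section{Introduction}

\paragraph{Weak saturation.}
Throughout, $F$ is a host graph with $n$ vertices, and $H$ is a fixed pattern graph with $h$ vertices and at least one edge. A spanning subgraph $G$ of $F$ is \emph{weakly $H$-saturated in $F$} if the remaining edges of $F$ can be added one at a time so that each of them completes a new copy of $H$. The least number of edges of such a subgraph is the \emph{weak saturation number} $\wsat(F,H)$.

The notion goes back to Bollob\'as~\cite{Bol}. His conjecture that $\wsat(K_n,K_r)=(r-2)n-\binom{r-1}{2}$ for $n\ge r$ was settled by the work of Lov\'asz~\cite{Lov}, Frankl~\cite{Fra} and Kalai~\cite{Kal}. The algorithmic side is recent. Tancer and Tyomkyn~\cite{TT} deduced from the hardness of shellability that deciding $\wsat(F,K_3)=n-1$ is NP-hard. Building on their construction, Chen and Xie~\cite{CX} proved that computing $\wsat(F,H)$ is NP-hard for $H=K_r$ and $H=K_{r,r}$ with $r\ge3$. They single out $C_4$ and the unbalanced complete bipartite graphs as cases beyond their method. Both papers concern the exact value.

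We show that for the triangle even the crudest estimate is hard to obtain.

\begin{theorem}\label{t:main}
Fix $\varepsilon\in(0,1)$. For connected graphs $F$, it is NP-hard to distinguish the case $\wsat(F,K_3)=n-1$ from the case $\wsat(F,K_3)\ge n^{2-\varepsilon}$.
\end{theorem}

Every connected $F$ satisfies $n-1\le\wsat(F,K_3)\le\binom n2$, so both the value $n-1$ and the exponent $2$ are best possible. The gap carries over to other patterns.

\begin{corollary}\label{c:cliques}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item For every $r\ge3$, it is NP-hard to distinguish $\wsat(F,K_r)=\wsat(K_n,K_r)$ from $\wsat(F,K_r)\ge n^{2-\varepsilon}$.
\item If every edge of $H$ lies in a triangle, then it is NP-hard to approximate $\wsat(F,H)$ within a factor of $n^{1-\varepsilon}$.
\end{enumerate}
\end{corollary}

Call $H$ \emph{bridgeless} if each of its edges lies on a cycle; we do not require $H$ to be connected. The next theorem covers all $2$-connected graphs, and in particular all cycles and all $K_{s,t}$ with $s,t\ge2$.

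\begin{theorem}\label{t:bridgeless}
There is an absolute constant $c>0$ such that, for every bridgeless $H$, it is NP-hard to approximate $\wsat(F,H)$ within a factor of $n^{c/h}$.
\end{theorem}

If $H$ is bridgeless, then a weakly $H$-saturated graph has an edge at every non-isolated vertex of $F$. So $|E(F)|$ is an $n$-approximation, and the exponent in Corollary~\ref{c:cliques}(b) is optimal. If $H$ is an even cycle, then repeatedly deleting an edge from a copy of $H$ gives an $O(n^{2/h})$-approximation by the Bondy--Simonovits theorem~\cite{BS}. So the exponent in Theorem~\ref{t:bridgeless} is optimal up to the value of $c$.

For trees we obtain a dichotomy.

\begin{theorem}\label{t:trees}
Let $H$ be a tree. Then $\wsat(F,H)$ can be computed in polynomial time if $H$ is a path, and is NP-hard to compute otherwise.
\end{theorem}

We do not reach a classification of all patterns. Disconnected forests, and graphs having both a bridge and a cycle, remain open in general. The latter class contains a tractable pattern; see the remark at the end of the paper.

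\paragraph{Closed sets and triple systems.}
A set $D\subseteq E(F)$ is \emph{$H$-closed} if no copy of $H$ in $F$ has exactly one edge outside $D$. Thus $G$ is weakly $H$-saturated if and only if $E(F)$ is the only $H$-closed set containing $E(G)$.

We use an abstract version of the case $H=K_3$. A \emph{triple system} $\cS$ consists of a finite ground set $U$, a distinguished element $\one\in U$, and a set of ordered triples of elements of $U$, whose entries may coincide. Its size $|\cS|$ is the total number of elements and triples. A set $T\subseteq U$ is \emph{closed} if $\one\in T$ and no triple has exactly two of its three entries in $T$. For example, the triple $(u,u,v)$ says that $u$ forces $v$, but not conversely. A set $W$ \emph{generates} $\cS$ if $U$ is the only closed set containing $W$. We write $g(\cS)$ for the least size of a generating set.

Suppose that a set $I\subseteq U\setminus\{\one\}$ of \emph{inputs} is specified, and let $t\ge2$. The elements of $I^t$ are \emph{points}. A \emph{line in direction $j$} is obtained by fixing all coordinates except the $j$-th. The \emph{power} $\cS^t$ has one copy of $\cS$ on every line. Precisely, its ground set consists of $\one$, the points, and, for every line $\Lambda$, a private copy of $U\setminus(I\cup\{\one\})$. For a line $\Lambda$ in direction $j$, let $\iota_\Lambda$ be the map on $U$ that fixes $\one$, sends an input $u$ to the point of $\Lambda$ with $j$-th coordinate $u$, and sends every other element to its private copy. The triples of $\cS^t$ are the images of the triples of $\cS$ under these maps. So $T$ is closed in $\cS^t$ if and only if every $\iota_\Lambda^{-1}(T)$ is closed in $\cS$.

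Our input sets have the form $I=Y\times A$, and we write points as pairs $(y,a)\in Y^t\times A^t$. For $f\colon Y\to A$ we put $W_f=\{(y,f(y)):y\in Y^t\}$, where $f$ is applied to each coordinate.

\paragraph{Hardness of generation.}
All our reductions start from the following theorem. Here $|\phi|\ge2$ is the length of the formula $\phi$, and the constants in $O(\cdot)$ are absolute throughout the paper.

\begin{theorem}\label{t:systems}
Let $\phi$ be a 3-CNF formula with $\nu$ variables, and let $q\ge|\phi|$ be a prime. Put $Y=[\nu]\times\FF_q$ and $A=\FF_q$. In time $q^{O(1)}$ one can construct a triple system $\cS_\phi$ with inputs $Y\times A$ such that the following holds for every $t\ge2$.
\begin{enumerate}[(i)]
\item If $\phi$ is satisfiable, then $W_f$ generates $\cS_\phi^t$ for some $f\colon Y\to A$.
\item If $\phi$ is not satisfiable, then $g(\cS_\phi^t)\ge(q^2/\nu)^{t-1}$.
\end{enumerate}
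\end{theorem}

In particular, if $q\ge|\phi|^{10}$ and $k=(\nu q)^3$, then
\begin{equation}\label{e:gap}
g(\cS_\phi^3)\le k\ \text{ if $\phi$ is satisfiable},\qquad
g(\cS_\phi^3)\ge\sqrt q\,k\ \text{ otherwise}.
\end{equation}

The proof of Theorem~\ref{t:systems} does not use the PCP theorem. It passes through the problem of finding a lightest input accepted by a monotone circuit~\cite{ABMP}; see~\cite{GLRZ} for a recent account. The best NP-hardness factor that we know of for this problem is the subpolynomial one of Dinur and Safra~\cite{DS}. Umans~\cite{Uma} obtained a polynomial factor for circuits that compute a monotone function but may use negations. We follow his idea of encoding the witness so that a light input leaves few candidates; our task is to find these candidates without negations. Indicator variables for the values of Reed--Solomon codewords also appear in recent hardness proofs for lattice problems, see for example~\cite{HS}. The analysis of the power $\cS^t$ adapts the polynomial argument of Balister, Bollob\'as, Lee and Narayanan~\cite{BBLN} for line percolation.

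The second ingredient realizes $\cS^t$ in a graph whose number of vertices is about the square root of the number of points.

\begin{theorem}\label{t:auxiliary}
Fix $t\ge2$. Let $\cS$ be a triple system with inputs $Y\times A$, where $Y=[N]$ and $\emptyset\ne A\subseteq[N]$. In polynomial time one can construct a connected graph $F$ with $n=O(t^2|\cS|(2N)^{t+1})$ vertices such that:
\begin{enumerate}[(i)]
\item if $W_f$ generates $\cS^t$ for some $f\colon Y\to A$, then $\wsat(F,K_3)=n-1$;
\item $\wsat(F,K_3)\ge g(\cS^t)$.
\end{enumerate}
\end{theorem}

Implications have been encoded by triangles before, in the study of Morse matchings~\cite{BLPS,BR}. To save vertices we use Behrend's sphere argument~\cite{Beh}, in the manner of Ruzsa and Szemer\'edi~\cite{RS} and of Alon, Moitra and Sudakov~\cite{AMS}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $\phi$, find a prime $q$ with $|\phi|^t\le q\le2|\phi|^t$. Apply Theorem~\ref{t:auxiliary} to $\cS_\phi$, with $N=\nu q$. Since $t\le q$ and $(2\nu)^{t+1}\le q^4$, we have $n\le q^{t+c_0}$ for an absolute constant $c_0$. If $\phi$ is satisfiable, then $\wsat(F,K_3)=n-1$. Otherwise $\wsat(F,K_3)\ge(q^2/\nu)^{t-1}\ge q^{2t-3}$. It remains to fix $t$ so that $2t-3\ge(2-\varepsilon)(t+c_0)$.
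\end{proof}

\section{The proof of Theorem~\ref{t:systems}}

A \emph{monotone circuit} is built from inputs, the constants $0$ and $1$, and binary gates $\wedge$ and $\vee$. We identify an assignment to the inputs $I=Y\times A$ with the set $X\subseteq I$ of true inputs.

\begin{lemma}\label{l:circuit}
In time $q^{O(1)}$ one can construct a monotone circuit with inputs $I$ that has the following properties. If $\phi$ is satisfiable, it accepts the graph of some function $f\colon Y\to A$. If $\phi$ is not satisfiable, it rejects every $X$ with $|X|<q^2/\nu$.
\end{lemma}

\begin{proof}
For $w\in\{0,1\}^i$ let $P_w(z)=\sum_{j=1}^i w_jz^{j-1}\in\FF_q[z]$. A set $X\subseteq I$ defines lists $L_i\subseteq\{0,1\}^i$ for $0\le i\le\nu$. The list $L_0$ consists of the empty string, and
\[
L_i=\bigl\{wb:\ w\in L_{i-1},\ b\in\{0,1\},\ ((i,s),P_{wb}(s))\in X\text{ for all }s\in\FF_q\bigr\}.
\]

\emph{The lists are short.} We claim that $|X|<q^2/\nu$ implies $|L_i|<q$ for all $i$. Suppose that $L_i$ contains $q$ distinct strings, and let their polynomials take $\ell_s$ distinct values at $s$. Then $\sum_s\ell_s\le|X|$. Count the triples $(w,w',s)$ with $w,w'$ among these strings and $P_w(s)=P_{w'}(s)$. By two applications of Cauchy--Schwarz, there are at least
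\[
\sum_s q^2/\ell_s\ \ge\ q^4/|X|\ >\ \nu q^2
\]
of them. But distinct polynomials of degree less than $\nu$ agree in at most $\nu-1$ places, so there are at most $q^2+q(q-1)(\nu-1)\le\nu q^2$. This proves the claim.

Read strings as binary numbers, so that $wb=2w+b$. Let $\mathcal P$ be the set of the first $\nu^2q^2$ primes. Call $p\in\mathcal P$ \emph{good} if reduction modulo $p$ is injective on each $L_i$. If $|X|<q^2/\nu$, then a good prime exists. Indeed, fewer than $\nu q^2$ pairs of strings lie in a common list, and the difference of each pair has fewer than $\nu$ prime divisors.

\emph{The circuit.} Write $\hat w=(w_1,1-w_1,\dots,w_i,1-w_i)$. By De Morgan's laws, a Boolean circuit $\gamma$ in the variables $w$ can be turned into a monotone circuit $\gamma^+$ of proportional size with $\gamma^+(\hat w)=\gamma(w)$. Let $\gamma_{i,b,s,a}$ be a circuit of size $q^{O(1)}$ that tests, for $w\in\{0,1\}^{i-1}$, whether $P_{wb}(s)=a$.

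For each $p\in\mathcal P$ we store the lists in a hash table; we suppress $p$ in the notation. The cell $(i,c)$, where $0\le i\le\nu$ and $c\in\ZZ_p$, consists of a flag $E_{i,c}$ and a vector $R_{i,c}$ of $2i$ gates. We set $E_{0,0}=1$ and $E_{0,c}=0$ for $c\ne0$. Denote the inputs by $X_{i,s,a}$. For $i\ge1$ and $b\in\{0,1\}$ define
\begin{align*}
M_{i,c,b}&=E_{i-1,c}\wedge\bigwedge_{s\in\FF_q}\ \bigvee_{a\in\FF_q}\bigl(X_{i,s,a}\wedge\gamma^+_{i,b,s,a}(R_{i-1,c})\bigr),\\
E_{i,c'}&=\bigvee_{(c,b):\,2c+b=c'}M_{i,c,b},\\
R_{i,c'}&=\bigvee_{(c,b):\,2c+b=c'}M_{i,c,b}\wedge(R_{i-1,c},b,1-b),
\end{align*}
where the last line is read coordinatewise. The output is
\[
\bigwedge_{p\in\mathcal P}\ \bigvee_{c\in\ZZ_p}\bigl(E_{\nu,c}\wedge\phi^+(R_{\nu,c})\bigr).
\]
This circuit has size $q^{O(1)}$.

\emph{Correctness.} For every $p$, induction on $i$ and monotonicity show that if $w\in L_i$ has residue $c$, then $E_{i,c}=1$ and $R_{i,c}\ge\hat w$. Suppose that $w$ satisfies $\phi$, and let $X$ be the graph of $f(i,s)=P_{w_1\dots w_i}(s)$. Then $w\in L_\nu$, so $X$ is accepted.

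For a good $p$ the table is exact: $E_{i,c}=1$ if and only if $c$ is the residue of some $w\in L_i$, and in that case $R_{i,c}=\hat w$. Indeed, if this holds for $i-1$, then $M_{i,c,b}=1$ precisely when $c$ is the residue of some $w\in L_{i-1}$ with $wb\in L_i$. As $p$ is good, at most one such pair $(c,b)$ contributes to each cell $(i,c')$. Consequently, if a set $X$ with $|X|<q^2/\nu$ is accepted, then $L_\nu$ contains a satisfying assignment.
\end{proof}

The ground set $U$ of $\cS_\phi$ is the set of all gates of this circuit, including the inputs and the two constants, and $\one$ is the constant $1$. The triples are
\begin{itemize}
\item $(u,v,w)$ for every gate $w=u\wedge v$;
\item $(u,u,w)$ and $(v,v,w)$ for every gate $w=u\vee v$;
\item $(o,o,u)$ for the output gate $o$ and every $u\in U$.
\end{itemize}
A closed set containing $X\subseteq I$ contains every gate that is true on $X$. Hence an accepted set generates $\cS_\phi$. If $X$ is rejected, then the gates that are true on $X$ form a closed set, which meets $I$ exactly in $X$.

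\begin{proof}[Proof of (i)]
Let $X$ be the accepted graph of $f$, so that $W_f=X^t$, and let $T\supseteq X^t$ be closed. Whenever $\iota_\Lambda(X)\subseteq T$, we have $\iota_\Lambda(U)\subseteq T$. By induction on $j$ we get $I^j\times X^{t-j}\subseteq T$. So $T$ contains all points, and then all elements.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $K=\lceil q^2/\nu\rceil\le|I|$, and let $W$ be a set of fewer than $K^{t-1}$ elements of $\cS_\phi^t$. Call a line \emph{spoiled} if $W$ contains one of its private elements. Mark the points in $W$, and mark $K$ points on each spoiled line. Fewer than $K^t$ points are marked.

Identify $I$ with a set of real numbers. By counting dimensions, some nonzero real polynomial in $t$ variables, of degree less than $K$ in each variable, vanishes at all marked points. Let $Z$ be its zero set in $I^t$. Since $|I|\ge K$, we have $Z\ne I^t$. Every line is either contained in $Z$ or meets $Z$ in fewer than $K$ points, and the spoiled lines are of the first kind.

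For a line $\Lambda$ of the first kind put $T_\Lambda=U$. For a line of the second kind the input $\iota_\Lambda^{-1}(Z)$ is rejected, and we let $T_\Lambda$ be the set of gates that are true on it. The set $T=\bigcup_\Lambda\iota_\Lambda(T_\Lambda)$ meets $I^t$ exactly in $Z$, and $\iota_\Lambda^{-1}(T)=T_\Lambda$ for every $\Lambda$. So $T$ is a proper closed set containing $W$.
\end{proof}

\section{The proof of Theorem~\ref{t:auxiliary}}

We first represent a single triple system by a graph. We then superimpose one copy of this graph for every line, without creating new triangles.

\paragraph{The template.}
Let $\cS$ be a triple system with ground set $U$, and let $\ell\ge2$. Add the triples $(u,u,\one)$ and $(\one,u,u)$ for all $u\in U$; this does not change the closed sets. We define a graph $\Gamma=\Gamma(\cS,\ell)$ in which every vertex has a \emph{type} in $\ZZ_3$ and every edge has a \emph{label} in $U$. An edge is \emph{flat} if its ends have the same type, and is a \emph{cross edge} otherwise. All flat edges have label $\one$.

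For every $u\in U$ and $i\in\ZZ_3$ take a \emph{main edge} $e(u,i)$ with label $u$, on two new vertices of the two types other than $i$. For every triple $(u_0,u_1,u_2)$ take a new triangle with one vertex of each type. Give its side avoiding type $i$ the label $u_i$, and join this side to $e(u_i,i)$ by a \emph{ladder}. The ladder consists of two flat paths $p_0\dots p_\ell$ and $p'_0\dots p'_\ell$ with new inner vertices, together with the cross edges $p_kp'_k$ and $p_kp'_{k+1}$, which all have label $u_i$. Here $p_0p'_0$ is the side of the triangle and $p_\ell p'_\ell=e(u_i,i)$.

\begin{lemma}\label{l:template}
\begin{enumerate}[(a)]
\item If $T\subseteq U$ is closed, then the edges of $\Gamma$ with labels in $T$ form a $K_3$-closed set.
\item Every $K_3$-closed set $D$ that contains the flat edges and the three main edges of $\one$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
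A triangle of $\Gamma$ either is the triangle of a triple, or lies in a ladder and has labels $u,u,\one$. This gives (a).

In (b), consecutive cross edges of a ladder form a triangle with a flat edge. So $D$ contains all or none of the cross edges of each ladder. The triangles of $(u,u,\one)$ and $(\one,u,u)$ now show that $D$ contains all or none of the three main edges of $u$. Let $T$ be the set of those $u$ whose main edges lie in $D$. Then $D$ consists of the edges with labels in $T$, and the triangles of the triples show that $T$ is closed.
\end{proof}

\paragraph{The extended template.}
Now let $\cS$ be as in Theorem~\ref{t:auxiliary}. We extend $\Gamma(\cS,2)$ to a graph $\Gamma^+$. Add \emph{outer} vertices $r_\eta,z_\eta$ of type $0$ for $\eta\in Y$, and $s_\xi$ of type $1$ for $\xi\in A$. All other vertices are \emph{inner}. For every input $u=(\eta,\xi)$ write $e(u,2)=v_uw_u$, where $v_u$ has type $0$ and $w_u$ has type $1$. Add inner vertices $w'_u$ of type $1$ and $x_u,x'_u$ of type $2$. With the subscripts $u,\eta,\xi$ omitted, the new edges are
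\begin{align*}
\text{with label }\one:&\quad rv,\ sw,\ vx,\ ww',\ w'x',\ x'x,\ zr;\\
\text{with label }u:&\quad rw,\ rs,\ wx,\ zw,\ zw',\ zx',\ zx.
\end{align*}
The new triangles are
\begin{equation}\label{e:triangles}
zww',\quad zw'x',\quad zx'x,\quad zwx,\quad vwx,\quad rvw,\quad rzw,\quad rsw.
\end{equation}
The triangle $zwx$ has labels $u,u,u$, and the other seven have labels $u,u,\one$. These seven triangles link every new edge with label $u$ to the main edge $vw$. Therefore Lemma~\ref{l:template}(a) holds for $\Gamma^+$, and so does (b) if $D$ contains all edges with label $\one$. Note that flat edges still have label $\one$, and that a triangle with three different types has at most one outer vertex.

\paragraph{Lifting.}
A line $\Lambda$ is given by its direction $j$ and by the vectors $\alpha\in Y^{t-1}$ and $\beta\in A^{t-1}$ of its fixed coordinates. Its \emph{colour} is the integer $\chi=\|\alpha-\beta\|_2^2<tN^2$. We define the \emph{lift along $\Lambda$} of each vertex of $\Gamma^+$. An inner vertex $v$ lifts to
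\[
(v,j,\chi,\alpha),\qquad(v,j,\chi,\beta)\qquad\text{or}\qquad(v,j,\chi,\alpha+\beta),
\]
according to whether its type is $0$, $1$ or $2$. The vertices $r_\eta,z_\eta,s_\xi$ lift to vertices $r_y,z_y,s_a$. Here $y\in Y^t$ and $a\in A^t$ are obtained from $\alpha$ and $\beta$ by inserting $\eta$ and $\xi$ as the $j$-th coordinate. Lifting the edges as well, we get a copy of $\Gamma^+$ for every line.

Let $F_j$ be the union of the copies for the lines in direction $j$, and let $F_0=F_1\cup\dots\cup F_t$. Different graphs $F_j$ share only the outer vertices, and on these they all induce the same edges, namely all $r_ys_a$ and all $z_yr_y$. So each $F_j$ is an induced subgraph of $F_0$. Each vertex of $F_j$ is a lift, in direction $j$, of a unique vertex of $\Gamma^+$, and this defines a homomorphism $F_j\to\Gamma^+$.

We give the lift along $\Lambda$ of an edge with label $u$ the label $\iota_\Lambda(u)$. This is well defined. Indeed, flat edges always get the label $\one$, a cross edge of $F_j$ determines $\alpha$ and $\beta$, and the edge $r_ys_a$ gets the label $(y,a)$ in every direction.

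\begin{lemma}\label{l:lift}
Every triangle of $F_0$ is the lift of a triangle of $\Gamma^+$ along a single line.
\end{lemma}

\begin{proof}
The triangle lies in some $F_j$, and it projects to a triangle $v_1v_2v_3$ of $\Gamma^+$. Suppose first that $v_1$ and $v_2$ have the same type, and choose the notation so that $v_1$ is inner if one of them is. Then the lift of $v_1$ along a line in direction $j$ determines the lift of $v_2$. So a line that gives the edge over $v_1v_3$ gives the whole triangle.

Suppose now that the three types are different. At least two of the vertices are inner, so the three edges come from lines of the same colour. Let $\alpha,\beta,\gamma$ be the vectors carried by the vertices of types $0,1,2$. The three lines are given by $(\alpha,\beta)$, $(\alpha,\gamma-\alpha)$ and $(\gamma-\beta,\beta)$. Thus the vectors $\alpha-\beta$, $2\alpha-\gamma$ and $\gamma-2\beta$ have the same length. The first is the midpoint of the other two, so all three are equal. Hence $\gamma=\alpha+\beta$, and the three lines coincide.
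\end{proof}

\paragraph{Hubs.}
Finally, take any $j\in[t]$ and any edge $v_1v_2$ of $\Gamma^+$ with label $\one$, other than the edges $z_\eta r_\eta$. Add a new vertex, called a \emph{hub}, adjacent to all lifts of $v_1$ and $v_2$ in direction $j$. Make all hubs pairwise adjacent, and give all new edges the label $\one$. The resulting graph is $F$.

Every vertex of $F_0$ other than the vertices $z_y$ is adjacent to a hub, so $F$ is connected. All three edges of a triangle containing a hub have label $\one$. As $\Gamma^+$ has $O(|\cS|)$ vertices and edges, $F$ has $O(|\cS|\cdot t\cdot tN^2\cdot(2N)^{t-1})$ vertices, which is within the required bound.

\begin{proof}[Proof of (i)]
Adding an edge that completes a triangle does not merge components, so $\wsat(F,K_3)\ge n-1$. For the upper bound, let $G$ be the spanning tree consisting of the following edges:
\begin{itemize}
\item a spanning star on the hubs;
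\item one edge to a hub from each vertex of $F_0$ other than the vertices $z_y$;
\item for each $y\in Y^t$, the lift of $z_{y_1}w_u$, where $u=(y_1,f(y_1))$, along the line in direction $1$ through $(y,f(y))$.
\end{itemize}
Let $D\supseteq E(G)$ be $K_3$-closed. Then $D$ contains all edges between hubs, hence all edges at hubs, and hence all edges with label $\one$ except possibly the edges $z_yr_y$. Start from the chosen edge at $z_y$ and use the lifts of the triangles in~\eqref{e:triangles}, in the order listed. This shows that $D$ contains $z_yr_y$ and $r_ys_{f(y)}$.

So $D$ contains all edges with label $\one$. By Lemma~\ref{l:template}(b) for $\Gamma^+$, each line $\Lambda$ has a closed set $T_\Lambda\subseteq U$ such that the lift of an edge along $\Lambda$ lies in $D$ if and only if the label of that edge lies in $T_\Lambda$. A point $(y,a)\in\Lambda$ lies in $\iota_\Lambda(T_\Lambda)$ if and only if $r_ys_a\in D$, and this condition does not depend on $\Lambda$. Therefore $\bigcup_\Lambda\iota_\Lambda(T_\Lambda)$ is closed in $\cS^t$ and contains $W_f$. It is thus the whole ground set, and $D=E(F)$.
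\end{proof}

\begin{proof}[Proof of (ii)]
Let $G$ be weakly $K_3$-saturated in $F$, and let $T$ be a closed set of $\cS^t$ containing the labels of all edges of $G$. By Lemma~\ref{l:lift} and Lemma~\ref{l:template}(a) for $\Gamma^+$, the edges of $F$ with labels in $T$ form a $K_3$-closed set. This set must be $E(F)$. Every element of $\cS^t$ occurs as a label, so $T$ is the whole ground set. Hence the labels of the edges of $G$ generate $\cS^t$.
\end{proof}

For other patterns we use the following observation.
\begin{itemize}
\item[$(*)$] Let $Q_1,Q_2,Q_3$ be disjoint cliques of size $h$ that are pairwise completely joined. If an $H$-closed set contains the edges inside $Q_3$ and the edges from $Q_3$ to $Q_1\cup Q_2$, then it contains all edges between $Q_1$ and $Q_2$.
\end{itemize}
To see this, map an edge of $H$ to the edge in question and the other vertices of $H$ into $Q_3$.

\begin{proof}[Proof of Corollary~\ref{c:cliques}]
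Let $F$ be an instance of Theorem~\ref{t:main} with $\varepsilon/2$ in place of $\varepsilon$. We may assume that $n$ is large.

For (a), as in~\cite{CX}, let $F'$ be the join of $F$ with $K_{r-3}$, and put $n'=n+r-3$. If $\wsat(F,K_3)=n-1$, then a weakly saturated tree together with all new edges gives $\wsat(F',K_r)\le(r-2)n'-\binom{r-1}2$. Equality holds because $F'$ is itself weakly $K_r$-saturated in $K_{n'}$. On the other hand, every copy of $K_r$ in $F'$ has at least three vertices in $F$. So a weakly $K_r$-saturated subgraph of $F'$ restricts to a weakly $K_3$-saturated subgraph of $F$, and $\wsat(F',K_r)\ge\wsat(F,K_3)$.

For (b), obtain $F'$ by replacing each vertex of $F$ with a clique of size $h$ and each edge with a complete bipartite graph. By $(*)$, we have $\wsat(F',H)\le h^2(n+\wsat(F,K_3))$. Conversely, let $D$ be $K_3$-closed in $F$, and let $D'$ consist of the edges over $D$ and the edges inside the cliques. Then $D'$ is $K_3$-closed in $F'$, and hence $H$-closed. It follows that a weakly $H$-saturated subgraph of $F'$ projects to a weakly $K_3$-saturated subgraph of $F$, so $\wsat(F',H)\ge\wsat(F,K_3)$.
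\end{proof}

\section{The proof of Theorem~\ref{t:bridgeless}}

Let $H$ be bridgeless, so that $h\ge3$. Let $\cS$ be a triple system with ground set $U$, and put $\Gamma=\Gamma(\cS,2h+2)$. We again superimpose many copies of $\Gamma$, but now we must control all cycles of length at most $h$.

\begin{lemma}\label{l:cut}
Let $T\subseteq U$ be closed, and let $e$ be an edge of $\Gamma$ whose label is not in $T$. Let $V_e$ be the set of vertices within distance $h$ of $e$. There is a type $i$ such that exactly one end of $e$ has type $i$, and no cross edge inside $V_e$ with an end of type $i$ has its label in $T$.
\end{lemma}

\begin{proof}
Since $\one\in T$, the edge $e$ is a cross edge. Call the main edges and the triangles of the triples \emph{junctions}. Distinct junctions are at distance at least $2h+2$, so $V_e$ meets at most one of them. If $V_e$ meets no triangle of a triple, then all cross edges inside $V_e$ have the same label, and we take the type of either end of $e$.

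Otherwise $V_e$ lies in the three ladders of a triple $(u_0,u_1,u_2)$. Say that $e$ lies in the ladder avoiding type $j$, so that $u_j\notin T$. As $T$ is closed, $u_{j'}\notin T$ for some $j'\ne j$. Let $i$ be the third type. Then $e$ has one end of type $i$, and the cross edges inside $V_e$ with an end of type $i$ have label $u_j$ or $u_{j'}$.
\end{proof}

Put $d=|V(\Gamma)|+|E(\Gamma)|$ and $m=4(4d+1)^h$. For a family $\cB\subseteq[m]^3$ of \emph{blocks} $B=(B_0,B_1,B_2)$, let $J$ be the bipartite graph between $\cB$ and $\ZZ_3\times[m]$ in which $B$ is adjacent to the three pairs $(i,B_i)$. We greedily choose $dm$ blocks so that $J$ has no cycle of length at most $2h$ and every pair has degree at most $2d$.

This is possible for the following reason. While there are fewer than $dm$ blocks, more than $m/2$ pairs of each type have degree less than $2d$. At most $(4d+1)^h=m/4$ pairs are within distance $2h$ of a given pair. So we can pick three pairs of degree less than $2d$, one of each type, at mutual distances greater than $2h$. They form the next block.

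The graph $F$ has a clique $Q(v,\alpha)$ of size $h$ for each $v\in V(\Gamma)$ and $\alpha\in[m]$. For each flat edge $vv'$ and each $\alpha$, we completely join $Q(v,\alpha)$ to $Q(v',\alpha)$. For each block $B$ and each cross edge $vv'$ with ends of types $i,i'$, we completely join $Q(v,B_i)$ to $Q(v',B_{i'})$. We call the latter edges the \emph{edges of $B$}, and they inherit the label of $vv'$. Different blocks have no edge in common, since $J$ has no $4$-cycle.

\begin{lemma}\label{l:sparse}
We have $dm\cdot g(\cS)\le\wsat(F,H)\le h^2dm\,(g(\cS)+4)$.
\end{lemma}

\begin{proof}
For the upper bound, let $W$ be a smallest generating set. Take the at most $h^2dm$ edges that belong to no block. In each block, take also the edges over the three main edges of $\one$ and over $e(u,2)$ for $u\in W$. By $(*)$ and Lemma~\ref{l:template}(b), the resulting graph is weakly $H$-saturated.

For the lower bound, let $G$ have fewer than $dm\cdot g(\cS)$ edges. Then some block $B$ has fewer than $g(\cS)$ of its edges in $G$, so their labels lie in a closed set $T\ne U$. Let $X$ be the set of edges of $B$ with labels outside $T$. It is nonempty and disjoint from $E(G)$. We claim that no cycle of length at most $h$ has exactly one edge in $X$. Since $H$ is bridgeless, this implies that $E(F)\setminus X$ is $H$-closed, so $G$ is not weakly saturated.

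Let $C$ be such a cycle through an edge $e\in X$. Apply Lemma~\ref{l:cut} to the edge of $\Gamma$ below $e$, and let $i$ be the resulting type. Map each clique $Q(v,\alpha)$ to the pair $(\text{type of }v,\alpha)$, and map each edge of a block to the path of length two through that block. This turns $C$ into a closed walk in $J$ of length at most $2h$. The walk stays in a tree, so it traverses each edge of $J$ an even number of times.

The edge $e$ accounts for one traversal of the edge between $B$ and $(i,B_i)$. So $C$ contains another edge $e'$ of $B$ with an end of type $i$. The projection of $C$ to $\Gamma$ stays within distance $h$ of the edge below $e$. Hence the label of $e'$ is not in $T$, that is, $e'\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bridgeless}]
Given $\phi$, take the least prime $q\ge\max(|\phi|,5h)^{10}$, and let $\cS=\cS_\phi^3$. Then $d\le q^{O(1)}$ and $n\le q^{O(h)}$, and $F$ is constructed in polynomial time. By~\eqref{e:gap} and Lemma~\ref{l:sparse}, the number $\wsat(F,H)$ is at most $5h^2dmk$ if $\phi$ is satisfiable, and at least $\sqrt q\,dmk$ otherwise. The ratio is at least $q^{3/10}$, which exceeds $n^{c/h}$ for a suitable absolute constant $c>0$.
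\end{proof}

\section{The proof of Theorem~\ref{t:trees}}

\paragraph{Paths.}
Let $H$ be a path. We may assume that $F$ is connected. Suppose that $F$ contains a path $P$ on $2h$ vertices. Then the edges induced by $V(P)$ form a weakly saturated subgraph. Indeed, add the other edges in the order of their distance from $P$. Each of them is the first edge of a long path that follows a shortest route to $P$ and then runs along $P$. So $\wsat(F,H)<2h^2$, and exhaustive search finds its value.

Otherwise $F$ has treewidth less than $2h$. By its description through $H$-closed sets, being weakly $H$-saturated is a property of an edge set that is expressible in monadic second-order logic. On graphs of bounded treewidth, the least size of an edge set with such a property can be computed in polynomial time~\cite{ALS}.

\paragraph{Configurations.}
From now on $H$ is a tree that is not a path. A \emph{leg} is a path from a leaf to the nearest vertex of degree at least three. Let $\lambda$ be the greatest length of a leg. A \emph{body} is a sequence of disjoint cliques of size $M\ge2h$, called \emph{layers}, in which consecutive layers are completely joined. We use two facts.
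\begin{itemize}
\item[(B1)] If all edges of a body are present, then a path of length $\lambda$ leaving the body can be added edge by edge.
\item[(B2)] If a copy of $K_{h,h}$ with each side inside a layer is present, then all edges of the body can be added.
\end{itemize}
In (B1), each new edge is the leaf edge of a longest leg. For (B2), note that every edge at a vertex of a present $K_{h,h}$ can be added as a leaf edge. So if a layer has $h$ such vertices, then all vertices of this layer and of the neighbouring layers come to lie in present copies of $K_{h,h}$.

A \emph{configuration} consists of a clique, called the \emph{core}, a set of core edges, called \emph{seeds}, and some \emph{tails}. A tail is a path of length $\lambda$ that starts in the core and otherwise consists of new vertices. Each tail is \emph{live} or \emph{dead}, and the far end of a live tail lies in a private clique $K_h$. Initially the seeds, the live tails and their cliques are present. A core edge is \emph{remote} if neither of its ends is incident with a seed or a tail. The configuration \emph{ignites} if adding edges that complete copies of $H$ can produce a remote edge.

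Igniting configurations exist by (B2). Let $\sigma$ be the least number of seeds in one. Among the igniting configurations with $\sigma$ seeds, fix one with the least number $\kappa$ of live tails, and call it \emph{optimal}. It depends only on $H$.

\begin{lemma}\label{l:two}
We have $\kappa\ge2$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\le1$. Let $e$ be the first edge added in the optimal configuration, and let $H'$ be the copy of $H$ that it completes. Let $H''$ be the subtree of $H'$ formed by its seeds and $e$. Some vertex of $H''$ has degree at least three in $H'$. Otherwise $H''$ and the live tail would be part of a leg longer than $\lambda$.

Root $H'$ at the start of the live tail if it uses this tail, and at a leaf otherwise. Among the vertices of $H''$ of degree at least three in $H'$, let $z$ be one farthest from the root. Then $z$ lies in the core, and two legs of $H'$ at $z$ lie in $H''$. One of them, say $L$, avoids $e$ and so consists of seeds.

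Attach a new live tail at $z$, and remove the leaf edge of $L$ from the seeds. We can still add $e$, by using the new tail in place of $L$. After that, $H'$ lets us add the removed edge. So the new configuration ignites with $\sigma-1$ seeds, a contradiction.
\end{proof}

\paragraph{The host graph.}
Let $\cS$ be a triple system with ground set $U$. Write $u,v\to w$, and call this a \emph{rule}, if $u,v,w$ are the entries of a triple in some order and $w\notin\{u,v\}$. A set containing $\one$ is closed if and only if it respects all rules. Fix $M$ to be the size of the core of the optimal configuration plus $2h+2\sigma$.

The graph $F$ has one body for each element of $U$. For each rule $u,v\to w$ we reserve a layer in the body of $w$, called a \emph{station}. We place the core of the optimal configuration in this layer and attach its tails, without their cliques. The dead tails remain pendant paths. One live tail ends in the body of $u$, and the other $\kappa-1\ge1$ end in the body of $v$. Each of these far ends is a \emph{port} and has a layer reserved for itself. We make the bodies long enough that any two reserved layers are at least $6\sigma+4$ apart.

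\begin{lemma}\label{l:tree}
We have $\sigma|U|+g(\cS)/2\le\wsat(F,H)\le\sigma|U|+h^2(g(\cS)+1)$.
\end{lemma}

\begin{proof}
For the upper bound, let $W$ be a smallest generating set. Put a copy of $K_{h,h}$ into a layer of the body of each element of $W\cup\{\one\}$. Derive the other elements one by one by rules, and put the $\sigma$ seeds into the station of each rule used. Once the bodies of $u$ and $v$ are complete, (B1) supplies the live tails at the station of $u,v\to w$, and the station ignites. By symmetry all its remote edges can be added, so (B2) completes the body of $w$. Finally, (B1) supplies all remaining tails.

For the lower bound, let $G$ be weakly saturated, and fix an order of adding the missing edges. Consider a body containing at most $\sigma$ edges of $G$. \emph{Mark} the ends of these edges and the vertices at which paths are attached to the body. Link two marked vertices if their layers are at most three apart, and call the resulting components \emph{clusters}. By the spacing, a cluster contains the attachment vertices of at most one station or port. Call an edge of the body \emph{remote} if it has no marked end. Such edges exist; consider the moment when the first one is added.

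\emph{Claim.} Some cluster defines an igniting configuration. Its core is the complete graph on the body, its seeds are the edges of $G$ in the cluster, and its tails are the paths attached to the cluster. A tail may be declared dead if it contains no edge of $G$ and no other edge at its far end is present up to that moment. All other tails are live.

Indeed, before that moment every present edge of the body has a marked end. So, in a copy of $H$ completed up to and including that moment, each connected piece inside the body meets only one cluster. Take the cluster met by the piece that contains the first remote edge. Consider a step that adds this edge, an edge of the body at the cluster, or an edge of a dead tail. Its copy of $H$ consists of one piece meeting the cluster, segments of tails, and subtrees hanging at the far ends of live tails. These subtrees can be moved into the cliques $K_h$. By induction, every such step can be repeated in the configuration, which proves the claim.

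By the claim, every body contains at least $\sigma$ edges of $G$. If it contains exactly $\sigma$, then all of them lie in the igniting cluster. This cluster then has at least $\kappa\ge2$ tails, so it contains a station. In particular, each port of such a body forms a cluster by itself.

Write $|E(G)|=\sigma|U|+s$. Let $W$ consist of the elements whose body contains more than $\sigma$ edges of $G$ or meets a tail containing an edge of $G$. Then $|W|\le2s$, and it suffices to show that $W$ generates $\cS$. Suppose that $T\supseteq W$ is closed and $T\ne U$. Call the bodies of the elements outside $T$ \emph{cold}. Consider the first moment at which a cold body receives a remote edge. Say that this is the body of $w$, and that the cluster from the claim contains the station of the rule $u,v\to w$.

Up to this moment, no edge of a cold body at one of its ports is present. Indeed, the first such edge at a port would be a leaf edge of its copy of $H$. Its leg would have to run through the whole tail ending at that port, and so would be longer than $\lambda$.

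Since $T$ is closed and $w\notin T$, the body of $u$ or of $v$ is cold. In the claim we may declare dead the tails that end in this body, as well as the pendant tails. We obtain an igniting configuration with $\sigma$ seeds and fewer than $\kappa$ live tails, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Paths were treated above. For any other tree, apply Lemma~\ref{l:tree} to $\cS=\cS_\phi^3$, with the least prime $q\ge\max(|\phi|,5h)^{10}$. Since $\sqrt q\,k/2>h^2(k+1)$, it follows from~\eqref{e:gap} that $\phi$ is satisfiable if and only if $\wsat(F,H)\le\sigma|U|+h^2(k+1)$.
\end{proof}

\begin{remark}
A cycle in $H$ does not by itself make the problem hard, in contrast with $H$-free edge deletion~\cite{GH}. Let $H$ be a triangle with a pendant edge. Call the components of the union of all triangles of $F$ \emph{islands}, and call two islands adjacent if an edge of $F$ joins them.

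Once one triangle of an island is present, all edges meeting the island can be added: first the edges leaving the triangle, then the triangles meeting it, and so on. An edge of an island can only be added by a copy of $H$ whose triangle lies in that island. So each island needs two initial edges, and the first island used in each component of the adjacency relation needs a third. These edges suffice, because an edge coming from a finished island serves as the pendant edge for the next one. Edges meeting no island can never be added. Hence $\wsat(F,H)$ is the number of edges meeting no island, plus twice the number of islands, plus the number of components of the adjacency relation.
\end{remark}

\end{document}
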